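\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\Ma}{\mathbb{M}}
\newcommand{\Pu}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pr}{\mathrm{prin}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\bt}{{\bowtie}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
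\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title[Bangle functions are the generic basis for all surfaces]{Bangle functions are the generic basis for all marked surfaces and all geometric coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bS$ be a surface with marked points whose boundary may be empty. We prove that, for every tagged triangulation and every choice of geometric coefficients, the bangle functions of $\bS$ are the generic Caldero--Chapoton functions of the Jacobian algebra, and that they form a basis of the Caldero--Chapoton algebra. Geiss, Labardini-Fragoso and Wilson obtained this for non-empty boundary and trivial coefficients, and asked what happens for closed surfaces.

We also decide when these functions span the upper cluster algebra. They fail to do so exactly for the once-punctured torus, and for once-punctured closed surfaces of higher genus whose extended exchange matrix is not of full rank.
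\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Bases for cluster algebras}
A basic problem about an (upper) cluster algebra is to find a basis containing the cluster monomials. Two general candidates are the theta functions of Gross--Hacking--Keel--Kontsevich \cite{GHKK} and the generic Caldero--Chapoton functions of Geiss--Leclerc--Schr\"oer \cite{GLeS} and Plamondon \cite{Pl}. Both are bases of the upper cluster algebra if the extended exchange matrix has full rank and the quiver has a maximal green sequence \cite{GHKK,Qin}. Fei \cite{Fei} recently showed that without the rank condition the generic functions are still a basis of the middle cluster algebra, which may a priori be smaller. Much less is known when there is no green-to-red sequence.

\subsection{Surface cluster algebras and bangle functions}
Let $\bS=(\Sigma,\Ma,\Pu)$ be a connected surface with boundary marked points $\Ma$ and punctures $\Pu$, with the usual small cases excluded \cite[Def.~2.1]{FST}. We call $\bS$ \emph{closed} if $\partial\Sigma=\varnothing$. Let $T$ be a tagged triangulation, and let $\wt B$ be obtained from its exchange matrix $B(T)$ by adding any number of frozen rows. We write $R$ for the ring of integer Laurent polynomials in the frozen variables, and $\cA\subseteq\cU$ for the cluster algebra and the upper cluster algebra over $R$.

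Musiker--Schiffler--Williams \cite{MSW13} attached a \emph{bangle function} $x_L$ to each lamination $L$. They proved that the $x_L$ form a basis of $\cA$ for unpunctured surfaces with $|\Ma|\geq2$ and $\wt B$ of full rank. Mandel--Qin \cite{MQ} identified the closely related bracelets with theta functions, apart from notched arcs on the once-punctured torus.

\subsection{Generic Caldero--Chapoton functions}
Let $W$ be a non-degenerate potential on the quiver of $T$. If $|\Ma\cup\Pu|=1$, we always take Labardini-Fragoso's potential \cite{LF09}. The \emph{Caldero--Chapoton algebra} $\cC$ is the $R$-span of the Caldero--Chapoton functions of all decorated modules over the Jacobian algebra. It satisfies $\cA\subseteq\cC\subseteq\cU$. The \emph{generic} functions are the generic values on the $\tau^-$-regular components, and these components are indexed by their $g$-vectors.

For $\partial\Sigma\neq\varnothing$, Geiss--Labardini-Fragoso--Wilson \cite[Thm.~6.3]{GLW} matched the bangle functions with the generic functions, $F$-polynomials included. This extended the unpunctured case \cite{GLS22}. They deduced that with trivial coefficients these functions are a basis of $\cC$, and of $\cA=\cU$ if $|\Ma|\geq2$ or $\Pu=\varnothing$. In \cite[Problem~7.3]{GLW} they ask, for closed surfaces, whether the generic functions are linearly independent, whether they are a basis of $\cC$, $\cU$ or $\cA$, and how they relate to bangles.

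\subsection{Statement of the main result}
We answer these questions for arbitrary geometric coefficients. Let $\Sh_T(L)$ be the vector of dual shear coordinates of $L$.

\begin{thm}\label{main}
Let $\bS$ be any surface with marked points, $T$ any tagged triangulation and $\wt B$ any extension of $B(T)$.
\begin{itemize}
\item[(a)] For every lamination $L$, the bangle function $x_L$ is the generic Caldero--Chapoton function of the $\tau^-$-regular component with $g$-vector $\Sh_T(L)$.
\item[(b)] The bangle functions form an $R$-basis of $\cC$.
\item[(c)] If $\bS$ is not a once-punctured closed surface, they form an $R$-basis of $\cU$. If $\bS$ is a once-punctured closed surface, they do so if and only if the genus is at least $2$ and $\wt B$ has full rank.
\item[(d)] They form an $R$-basis of $\cA$ if and only if $\partial\Sigma\neq\varnothing$ or $\Sigma$ is a sphere.
\end{itemize}
\end{thm}

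\begin{rmk}
(1) For $\partial\Sigma\neq\varnothing$ the theorem is essentially a combination of \cite{GLW,GLS20} with the local acyclicity results of \cite{Mu13,CLS,Mi18}. The new content concerns closed surfaces.

(2) Let $\bS$ be closed with $|\Pu|\geq2$. For trivial coefficients and over $\mathbb C$, Li \cite{Li} proved that the tagged skein algebra equals $\cU$. By \cite{MQ} and \cite{Fei}, the bangles and the generic functions are then both bases of $\cU$, but those results do not identify the two bases. Our proof of (c) for these surfaces follows Li's strategy of cutting, Serre's condition $S_2$ and a dimension count, which builds on \cite{MM}. We carry it out over $\ZZ$ and for all coefficients. For trivial coefficients, (d) is essentially due to Moon--Wong \cite{MoW}.

(3) Once-punctured closed surfaces have no green-to-red sequence \cite{La13}, so the basis theorems of \cite{Qin,Fei} do not apply. To our knowledge (a), (b) and the positive half of (c) are new for them. The negative half of (c) reflects phenomena seen in \cite{La13,MM,Zh,MQ,Li}. The idea of passing to coverings is taken from \cite{MQ,CMQ}.
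\end{rmk}

\subsection{Structure of the paper}
Section~\ref{s:prel} collects the results that we cite. In Section~\ref{s:adapted} we prove (a). As in \cite{GLW}, mutation reduces this to one convenient triangulation, which we adapt to a whole lamination. Section~\ref{s:deg} provides a toric degeneration and a cutting argument. We apply them to closed surfaces with several punctures in Section~\ref{s:several} and with one puncture in Section~\ref{s:one}. Section~\ref{s:main} assembles the proof, and Section~\ref{s:appl} gives consequences and open problems.

\section{Preliminaries}\label{s:prel}

All sign and orientation conventions are those of \cite{GLW}.

\subsection{Cluster algebras}
Let $\wt B=(b_{ij})$ be an $m\times n$ matrix with skew-symmetric top part $B$. Put $y_j=\prod_{i>n}x_i^{b_{ij}}$ and $\hat y_j=y_j\prod_{i\leq n}x_i^{b_{ij}}$. For a seed $t$, let $\cL_t$ be the Laurent polynomial ring over $R$ in its cluster, so that $\cU=\bigcap_t\cL_t$. We write $f\doteq f'$ if $f$ and $f'$ differ by a Laurent monomial in the frozen variables.

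The superscript ``prin'' refers to principal coefficients, for which $R^\pr=\ZZ[y_1^{\pm1},\dots,y_n^{\pm1}]$. For any other coefficients there is the \emph{specialization} $R^\pr\to R$, $y_j\mapsto y_j$. It sends cluster variables to cluster variables up to $\doteq$.

\begin{defn}
A \emph{compatible family} assigns to each vertex of the $n$-regular tree of seeds a vector $g\in\ZZ^n$ and a polynomial $F\in\ZZ[u_1,\dots,u_n]$ with constant term $1$, so that under mutation at $k$
\begin{gather*}
g'_k=-g_k,\qquad g'_j=g_j+[b_{jk}]_+g_k-b_{jk}\min(0,g_k)\quad(j\neq k),\\
(1+u_k)^{\min(0,g_k)}F(u)=(1+u'_k)^{\min(0,g'_k)}F'(u').
\end{gather*}
Here $u'$ is the $Y$-seed mutation of $u$.
\end{defn}

A compatible family is determined by any one of its members. The element $x^gF(\hat y)$ is independent of the seed up to $\doteq$, so it lies in $\cU$.

We call $u^d$ the \emph{top monomial} of $F$ if it has coefficient $1$ and is divisible by every monomial of $F$. A map is \emph{piecewise linear} if it is linear on each cone of a finite complete rational fan.

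\begin{thm}[Qin {\cite[\S3.4 and Thm.~1.2.1]{Qin}}]\label{qin}
Suppose that $B$ has a maximal green sequence.
\begin{itemize}
\item[(i)] There is a piecewise linear map $D\colon\ZZ^n\to\NN^n$ such that $F$ has top monomial $u^{D(g)}$ whenever $(g,F)$ is the initial member of a compatible family. The map $g\mapsto g+BD(g)$ is a bijection of $\ZZ^n$.
\item[(ii)] Choose for each $g\in\ZZ^n$ a compatible family with initial member $(g,F_g)$. Then the $x^gF_g(\hat y)$ form an $R^\pr$-basis of $\cU^\pr$.
\end{itemize}
\end{thm}

In Qin's language, $(g+BD(g),D(g))$ is the codegree that belongs to the degree $(g,0)$. It is obtained from $(g,0)$ by finitely many tropical mutations and a linear automorphism preserving the frozen sublattice. Part (ii) holds over $\ZZ$ because the expansions are unitriangular. By \cite{Mi17}, the theorem applies to every $B(T)$ unless $\bS$ is a once-punctured closed surface.

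\subsection{Jacobian algebras}
Our class of potentials is closed under mutation \cite{LF09}. The Jacobian algebra $A$ of such a potential over $\mathbb C$ is finite-dimensional, by \cite{BDP} if there is a maximal green sequence and by \cite{La12} otherwise. Let $I_k$ be the indecomposable injective module at $k$, and put $I^a=\bigoplus_kI_k^{a_k}$ for $a\in\NN^n$.

A decorated module $\cM=(M,v)$ has the $F$-polynomial $F_M=\sum_e\chi(\Gr_e(M))u^e$ and the $g$-vector
\begin{equation}\label{gvec}
g_k(\cM)=\dim\ker\bigl(\partial_k\colon M_{\rm out}(k)\to M_{\rm in}(k)\bigr)-\dim M_k+v_k .
\end{equation}
The entries of $\partial_k$ are the derivatives of $W$ with respect to the paths of length two through $k$. If $v=0$ and $0\to M\to I^a\to I^b$ is a minimal copresentation, then $g(\cM)=b-a$. The function $CC(\cM)=x^{g(\cM)}F_M(\hat y)$ lies in $\cU$. See \cite{DWZ} for these facts.

For $g\in\ZZ^n$, let $M_g$ be the kernel of a generic map $I^{[-g]_+}\to I^{[g]_+}$, and let $G_g=F_{M_g}$. By \cite{Pl}, $x^gG_g(\hat y)$ is the generic function of the $\tau^-$-regular component with $g$-vector $g$. Under mutation of $W$, the pairs $(g,G_g)$ form compatible families; see \cite[Lemma~5.2]{DWZ} and \cite[Prop.~3.8]{GLW}, or \cite{GLS20}.

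\subsection{Laminations and bangle functions}
A \emph{lamination} is a finite multiset of pairwise compatible tagged arcs and essential simple closed curves. The additive map $\Sh_T$ is a bijection from laminations to $\ZZ^T$ \cite[Thm.~13.6]{FT}. We write $T^\circ$ for the ideal triangulation associated with $T$, and $L^\bt$ for $L$ with all tags at punctures switched. On a once-punctured closed surface we may and do assume that all triangulations are plain. Then, for every $\bS$, any two triangulations are connected by flips \cite{FST}.

For a closed curve $\alpha$, let $F^T_\alpha$ be the matching polynomial of its band graph \cite{MSW13}. For a tagged arc $\gamma$, let $F^T_\gamma$ be the $F$-polynomial of its cluster variable, for which \cite{MSW11,Wi} give matching formulas. Notched arcs on a once-punctured closed surface are not cluster variables, and there these formulas define $F^T_\gamma$. Put
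\[
F^T_L=\prod_{\gamma\in L}F^T_\gamma,\qquad x_L=x^{\Sh_T(L)}F^T_L(\hat y),\qquad \cS=\sum_LR\,x_L .
\]

Let $\bS$ be closed with one puncture. By a \emph{covering} we mean a connected unramified Galois covering $\pi\colon\wt\Sigma\to\Sigma$ of finite degree at least $3$, with the lifted triangulation $\wt T$. We also write $\pi$ for the maps that identify the variables, or add the coordinates, along each fibre. We write $\pi^*$ for pull-back. The matching formulas involve only the triangles along a curve and around its notched ends. Hence
\begin{equation}\label{cover}
\Sh_T(\gamma)=\pi(\Sh_{\wt T}(\wt\gamma)),\qquad F^T_\gamma=\pi(F^{\wt T}_{\wt\gamma})
\end{equation}
whenever the tagged arc or closed curve $\wt\gamma$ lifts $\gamma$ with degree one. For notched arcs one may take \eqref{cover} as the definition, as in \cite{MQ}.

We use the following known facts.

\smallskip
\noindent\textbf{(B1)} \emph{The pairs $(\Sh_T(L),F^T_L)$ form a compatible family. They do not change if the tags at a puncture are switched in both $T$ and $L$.}

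For the vectors this is \cite[Thm.~13.5]{FT}. For the polynomials it suffices to treat single curves, since the shear coordinates of compatible curves are sign-coherent. See \cite{DWZ} for cluster variables, and \cite[Thm.~5.3]{GLW} and \cite[Thm.~1.1]{MQ} for closed curves. The remaining notched arcs follow from \eqref{cover}, because a flip of $T$ lifts to commuting flips of $\wt T$. In particular, $\cS\subseteq\cU$, and $\cS$ does not depend on $T$.

\smallskip
\noindent\textbf{(B2)} \emph{For $k\in T$ we have $\Sh_T(k)=e_k$, and $\Sh_T(k^\bt)=-e_k$ if $\bS$ is closed. Suppose that $T$ is ideal without self-folded triangles, that $L$ has no notches, and that $d$ is the vector of crossing numbers of $L$ with $T$. Then $F_L^T$ has top monomial $u^d$. If $L$ consists of closed curves, then $\Sh_T(L)=-\frac12B(T)d$.}

\smallskip
\noindent\textbf{(B3)} \emph{The $x_L$ are linearly independent over $R$.}

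For trivial coefficients this is \cite[Thm.~6.3(b)]{GLW} if $\partial\Sigma\neq\varnothing$. For closed surfaces it follows from \cite[Thm.~1.3(ii)]{MQ}, since bangles and bracelets are related unitriangularly. The general case follows, because setting the frozen variables to $1$ cannot raise the rank of a matrix over $R$.

\smallskip
For the last fact, take principal coefficients at an ideal triangulation $T$ without self-folded triangles. Let $R'=\ZZ[y_1^{\pm1/2},\dots,y_n^{\pm1/2}]$, and write $\sim$ for equality up to a unit of $R'$.

\smallskip
\noindent\textbf{(B4)} (Musiker--Williams \cite{MW}, after Fock--Goncharov \cite{FG}.) \emph{There are a representation $\rho\colon\pi_1(\Sigma\setminus\Pu)\to\mathrm{SL}_2(R'\otimes_R\cL_T)$ and vectors $v_p$, indexed by the lifts of marked points to the boundary of the universal cover, such that}
\[
\rho(h)v_p\sim v_{hp},\qquad x_\alpha\sim\tr\rho(\alpha),\qquad x_\gamma\sim\det(v_p,v_q).
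\]
Here $\alpha$ is a closed curve and $\gamma$ is a plain arc that lifts to a curve from $p$ to $q$. For a boundary segment one reads $x_\gamma=1$. For a loop around a once-punctured monogon, $x_\gamma$ is the product of the plain and the notched radius.

The skein relations follow \cite[\S6]{MW}: a product of plain arcs and closed curves is an $R'$-linear combination of its complete smoothings. In these, contractible arcs vanish, and contractible or peripheral closed curves lie in $R'$. Since $R'$ has an $R$-basis containing $1$, an element of $\cL_T$ in the $R'$-span of a subset of $\cL_T$ already lies in its $R$-span.

\section{Triangulations adapted to laminations}\label{s:adapted}

Let $L$ be a lamination, and let $C$ be the multiset of its closed curves.

\begin{lem}\label{adapted}
There is a tagged triangulation $T=J\sqcup K$ with the following properties. The set $K$ contains the arcs of $L$. The corresponding arcs of $T^\circ$ avoid $C$, meet every puncture, and include all sides of self-folded triangles.
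\end{lem}

\begin{proof}
After switching tags at some punctures, each notched arc of $L$ has one notch and is accompanied by its plain version. Replace it by the loop that encloses the plain version. Extend the resulting arcs to a maximal set $K$ of compatible ordinary arcs avoiding $C$, and extend $K$ to an ideal triangulation.

Suppose that no arc of $K$ ends at the puncture $p$. Follow a simple path from $p$ until it first meets $K\cup C$. If it meets an arc, continue alongside it to an endpoint. If it meets a closed curve, run once alongside the curve and return to $p$; this loop is not contractible, since the curve is essential. Either way we can enlarge $K$, a contradiction.

In particular, $K$ contains the folded side of each self-folded triangle. The enclosing loop then avoids $C$, so it lies in $K$ by maximality. Pass to the tagged triangulation and switch the tags back.
\end{proof}

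We call such a $T$ \emph{adapted} to $L$. Cutting along $K$ produces unpunctured surfaces $\bS_1,\dots,\bS_r$, triangulated by $J$. Their quivers make up the full subquiver on $J$. The vector $\Sh_T(C)$ vanishes on $K$. Moreover, $\Sh_T(L)|_J$ and $F^T_L=F^T_C$ are the shear coordinates and the bangle polynomial of $C$ in the cut surface.

\begin{lem}\label{restrict}
Let $T$ be adapted to $L$, and let $A_J$ be the quotient of $A$ by the idempotents in $K$. Then $A_J$ is the product of the gentle algebras of the $\bS_i$. If $g=\Sh_T(L)$ and $M_g$ vanishes on $K$, then $G_g=F^T_L$.
\end{lem}

\begin{proof}
The algebra $A_J$ is the Jacobian algebra of $W|_J$, and restrictions of non-degenerate potentials are non-degenerate \cite[Cor.~22]{LF09}. By \cite[Thm.~1.4]{GLS16}, the quiver of an unpunctured surface has only one non-degenerate potential up to right-equivalence, unless the surface is a torus with one marked point.

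Suppose that $\bS_i$ is such a torus. If $\bS_i=\bS$, then $W$ is the gentle potential by our convention. Otherwise $\bS_i$ is bounded by an arc $k\in K$. The full subquiver on $k$ and the arcs of $\bS_i$ belongs to a torus with one boundary component and two marked points. We apply uniqueness there and restrict the right-equivalence. This proves the first claim.

The functor $\Hom_A(A_J,-)$ is left exact. It kills $I_k$ for $k\in K$, and it sends the other $I_j$ to the indecomposable injective $A_J$-modules. It is surjective on maps between injectives, so it preserves genericity. Hence $\Hom_A(A_J,M_g)=M_g$ is the generic kernel over $A_J$ for $g|_J$. Its $F$-polynomial is $F^T_C$ by the unpunctured case of Theorem~\ref{main}(a), which is \cite[Thm.~11.9]{GLS22} and \cite[Thm.~6.3(a)]{GLW}.
\end{proof}

\begin{prop}\label{idgen}
If $\bS$ is not a once-punctured closed surface, then $G_{\Sh_T(L)}=F^T_L$ for all $T$ and $L$.
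\end{prop}

\begin{proof}
Both sides belong to compatible families with the same vectors, so we may assume that $T$ is adapted to $L$. Put $g=\Sh_T(L)$. By Theorem~\ref{qin}(i), $G_g$ and $F^T_L$ have the same top monomial. That of $G_g$ is $u^{\underline{\dim}M_g}$, while $F^T_L$ involves no $u_k$ with $k\in K$. So $M_g$ vanishes on $K$, and Lemma~\ref{restrict} applies.
\end{proof}

Now let $\bS$ be closed with one puncture. There are no self-folded triangles, the quiver has one arrow for each corner of a triangle, and $\ker B(T)$ is spanned by $(1,\dots,1)$ \cite[Thm.~14.3]{FST}. The potential is the sum of the $3$-cycles of the triangles and a non-zero multiple of the cycle around the puncture. That cycle passes twice through each vertex. By \cite{La12}, the algebra $A$ is symmetric and all its Cartan numbers equal $4$. On a covering, the lift of $W$ is non-degenerate \cite{LF16}, so Proposition~\ref{idgen} applies there.

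\begin{prop}\label{idone}
The equality $G_{\Sh_T(L)}=F^T_L$ also holds for once-punctured closed surfaces.
\end{prop}

\begin{proof}
The arcs of $L$ are all plain or all notched. As before, we may assume that $T$ is adapted to whichever of $L$ and $L^\bt$ is plain. Put $h=\Sh_T(C)$. Then $\Sh_T(L)=h+a$ or $h-a$ respectively, with $a\in\NN^T$ supported on $K$.

\emph{Step 1: $M_h$ vanishes on $K$.} Let $N$ be the generic kernel over $A_J$ for $h|_J$. Its socle has dimension vector $[-h]_+$. It is a direct sum of band modules, one for each curve of $C$ \cite[Thm.~10.13 and Prop.~10.14]{GLS22}. We compute its $g$-vector over $A$ by \eqref{gvec}.

At a vertex $j\in J$ only $W|_J$ contributes, so $g_j(N)=h_j$. Let $k\in K$. The cycle around the puncture contributes nothing to $\partial_k$, since it passes through $k$ again and $N_k=0$. So $\partial_k$ is the direct sum of the actions of the two arrows opposite to $k$ in the adjacent triangles. Each strand of $C$ in such a triangle joins the two sides other than $k$, so both arrows act bijectively. Thus $g_k(N)=0=h_k$.

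It follows that $N$ is the kernel of some map $I^{[-h]_+}\to I^{[h]_+}$. Injectivity at the vertices of $K$ is an open condition, so it holds for a generic such map $\phi$.

\emph{Step 2: plain arcs.} The module $M_{h+a}$ is contained in $M_h$, so it vanishes on $K$. Lemma~\ref{restrict} gives $G_{h+a}=F^T_L$. In particular $G_h=F^T_C$.

\emph{Step 3: notched arcs.} Consider a generic map $(\phi,\psi)\colon I^{[-h]_+}\oplus I^a\to I^{[h]_+}$. By (B2) we have $\sum_ih_i=0$. As all Cartan numbers are equal, $I^{[-h]_+}$ and $I^{[h]_+}$ have the same dimension vector. So $\phi$ is bijective at each $k\in K$. Since $I_k$ is also the projective module at $k$, the map $\psi$ factors through $\phi$. Therefore $M_{h-a}\cong M_h\oplus I^a$, and it remains to show that $F_{I_k}=F^T_{k^\bt}$.

Take a cyclic covering of odd prime degree $p$. It gives a $\ZZ/p$-grading of $A$ for which $I_k$ is the push-down of the injective $I_{\wt k}$. The grading makes the $p$-th roots of unity act on $\Gr_e(I_k)$, and the fixed points are the submodules of $I_{\wt k}$ whose dimension vector projects to $e$. A variety with an action of $\ZZ/p$ has the same Euler characteristic modulo $p$ as its fixed locus. By Proposition~\ref{idgen}, (B2) and \eqref{cover},
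\[
F_{I_k}\equiv\pi(F_{I_{\wt k}})=\pi(F^{\wt T}_{\wt k^\bt})=F^T_{k^\bt}\pmod p .
\]
This holds for all odd primes, so the two polynomials are equal.
\end{proof}

\section{The Degeneration Lemma and cutting}\label{s:deg}

\subsection{The Degeneration Lemma}
The next lemma is an elementary integral version of the toric degenerations in \cite[\S8]{GHKK}.

\begin{lem}[Degeneration Lemma]\label{key}
Let $\Lambda$ be $\ZZ^n$ or $\{g\in\ZZ^n\mid\sum_ig_i\geq0\}$. Let $D\colon\ZZ^n\to\NN^n$ be piecewise linear and such that $\theta(g)=g+BD(g)$ maps $\Lambda$ bijectively to itself. With principal coefficients, let $b_g=x^gF_g(\hat y)$ for $g\in\Lambda$, where $F_g\in\ZZ[u]$ has constant term $1$ and top monomial $u^{D(g)}$. If the $R^\pr$-span $S$ of the $b_g$ is a ring, then it is finitely generated, normal and Cohen--Macaulay.
\end{lem}

\begin{proof}
Let $S^+=S\cap\ZZ[x^{\pm1}][y]$. Consider a finite sum $\sum c_{e,g}y^eb_g$, and let $e$ be componentwise minimal among the exponents that occur. The coefficient of $y^e$ in the sum is $\sum_gc_{e,g}x^g\neq0$. Hence the $y^eb_g$ with $e\in\NN^n$ form a $\ZZ$-basis of $S^+$.

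Filter $S^+$ by total degree in $y$. The leading form of $y^eb_g$ is the monomial $x^{\theta(g)}y^{e+D(g)}$, and these monomials are distinct. So the associated graded ring is $\ZZ[\Gamma]$, where
\[
\Gamma=\{(\theta(g),d)\mid g\in\Lambda,\ d\in D(g)+\NN^n\}.
\]
In particular $\Gamma$ is a monoid. Since $D$ is piecewise linear, Gordan's lemma shows that $\Gamma$ is a finite union of finitely generated monoids, so it is finitely generated.

The monoid $\Gamma$ is saturated in $\ZZ^{2n}$. Indeed, let $(rh,rd)\in\Gamma$ with $r\geq1$. Then $h\in\Lambda$, say $h=\theta(g)$. So $rh=\theta(rg)$, and $rd\geq D(rg)=rD(g)$. Thus $\ZZ[\Gamma]$ is normal, and it is Cohen--Macaulay by Hochster's theorem \cite{Ho}.

Let $\mathcal R\subseteq S^+[t]$ be the Rees ring of the filtration. It is $\NN$-graded with $\mathcal R/t\mathcal R=\ZZ[\Gamma]$, so it is finitely generated. Normality and the Cohen--Macaulay property can be checked at its homogeneous maximal ideals. These contain the non-zerodivisor $t$, so both properties lift from $\ZZ[\Gamma]$. They pass to $\mathcal R[t^{-1}]=S^+[t^{\pm1}]$, hence to $S^+$ and to its localization $S$.
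\end{proof}

\begin{cor}\label{CM}
If $\bS$ is not a once-punctured closed surface, then $\cS^\pr=\cU^\pr$. For all coefficients, $\cS$ is then a finitely generated Cohen--Macaulay domain containing $\cA$.
\end{cor}

\begin{proof}
Theorem~\ref{qin}, (B1) and Lemma~\ref{key} settle principal coefficients. By (B3), specialization gives $\cS\cong R\otimes_{R^\pr}\cS^\pr$. The Cohen--Macaulay ring $\cS^\pr$ is free over $R^\pr$, so its fibres are Cohen--Macaulay. Hence $\cS$ is flat with Cohen--Macaulay fibres over the regular ring $R$, and so it is Cohen--Macaulay. It is a subring of $\cL_T$ containing all cluster variables.
\end{proof}

\subsection{Cutting along an arc}
A cluster algebra is \emph{locally acyclic} if its spectrum is covered by finitely many localizations that are acyclic cluster algebras obtained by freezing. In that case $\cA=\cU$ \cite{Mu14}.

\begin{prop}\label{LA}
If $\partial\Sigma\neq\varnothing$, then $\cA$ is locally acyclic for all coefficients.
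\end{prop}

\begin{proof}
This is \cite[Thm.~10.6]{Mu13} for $|\Ma|\geq2$. For $|\Ma|=1$ and $\Pu\neq\varnothing$ it is \cite[Prop.~12]{CLS}; see also \cite[Prop.~2.24]{Li}. The remaining case is treated in \cite[Thm.~3.11]{Mi18}. We give a short proof of it over our ground ring.

Cutting along a non-separating arc gives a connected surface with three boundary marked points. So it suffices to show that these arcs generate the unit ideal of $\cA^\pr$. Let $\fa$ be the ideal they generate in $R'\otimes\cA^\pr$. In (B4), base the fundamental group at the marked point, let $v$ be its vector, and put $[h]=\det(v,\rho(h)v)$. The boundary loop $c$ has $[c]\sim1$. Let $a$ be a non-separating arc. Computing the determinant and trace of $\rho(a)$ in the basis $v,\rho(c)v$ gives
\[
[a][c^{-1}ac]-[ac][c^{-1}a]=[c]^2,\qquad [ac]-[c^{-1}a]=[c]\tr\rho(a).
\]
The loop $c^{-1}ac$ and one of $ac$, $c^{-1}a$, say $a'$, are non-separating arcs, obtained by sliding ends of $a$ along the boundary. Eliminating the other loop yields $[a']\tr\rho(a)\sim1-P_a$ with $P_a\in\fa$.

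Let $a,b$ be the standard generators of a handle. The arc $a'$ crosses the closed curve of $b$ once, and both smoothings are non-separating arcs. So $[a']\tr\rho(b)\in\fa$, and likewise $[b']\tr\rho(a)\in\fa$. Multiplying gives $(1-P_a)(1-P_b)\in\fa$, so $1\in\fa$.
\end{proof}

\begin{cor}\label{cut}
For every surface and every cluster variable $x_\gamma$ we have $\cU\subseteq\cA[x_\gamma^{-1}]$.
\end{cor}

\begin{proof}
Freeze $x_\gamma$ in a seed containing it, and call the new algebras $\cA^\dagger\subseteq\cU^\dagger$. The mutable part of the new matrix is the block sum of the matrices of the components of $\bS$ cut along $\gamma$ \cite[\S10]{Mu13}. Each component has non-empty boundary. Intersecting the covers given by Proposition~\ref{LA} shows that $\cA^\dagger$ is locally acyclic. Hence $\cU\subseteq\cU^\dagger=\cA^\dagger\subseteq\cA[x_\gamma^{-1}]$.
\end{proof}

\section{Closed surfaces with at least two punctures}\label{s:several}

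In this section $T$ is ideal without self-folded triangles.

\begin{prop}\label{several}
If $\bS$ is closed and $|\Pu|\geq2$, then $\cS=\cU$ for all coefficients.
\end{prop}

\begin{proof}
By Corollary~\ref{CM}, $\cS$ is the intersection of its localizations at the primes $\fp$ of height one. By Corollary~\ref{cut}, it suffices to show that no such $\fp$ contains all cluster variables.

Suppose that $\fp$ does. Then $\cS/\fp$ is a quotient of a subring of $\cS$ generated by $R$ and finitely many $x_\alpha$ with $\alpha$ closed. By (B2), all exponent vectors of these $x_\alpha$ lie in $B(T)\mathbb Q^n$. This space has dimension $n-|\Pu|$ \cite[Thm.~14.3]{FST}. Therefore
\[
\dim\cS/\fp\leq\dim R+n-|\Pu|\leq\dim\cS-2 .
\]
This is impossible for a prime of height one in a finitely generated domain over $\ZZ$.
\end{proof}

\begin{prop}\label{sphere}
If $\Sigma$ is a sphere, then $\cS=\cA$ for all coefficients.
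\end{prop}

\begin{proof}
It suffices to show that $x_\alpha\in R'\otimes\cA^\pr$ for each closed curve $\alpha$. Let $p_1,\dots,p_r$ be the punctures on one side of $\alpha$, and join them to a base point by disjoint paths. For a suitable order we have $\alpha=c_1\cdots c_r$, where $c_i$ follows the $i$-th path and encircles $p_i$.

By (B4), the paths give vectors $v_i$ with $\rho(c_i)v_i=\lambda_iv_i$ and $\lambda_i\sim1$. So $\rho(c_i)=\lambda_i^{-1}+v_iw_i$ for a row vector $w_i$ over the fraction field, and $w_iv_i=\lambda_i-\lambda_i^{-1}\in R'$. For $j\neq i$, let $\delta$ be the arc from $p_j$ to $p_i$ along the two paths. In the identity
\[
\det(v_j,\rho(c_i)v_j)=\det(v_j,v_i)\,w_iv_j,
\]
the left side belongs to the loop at $p_j$ that encloses $\delta$. By (B4), $w_iv_j$ is therefore a unit times the cluster variable of $\delta$ notched at $p_i$. Finally, $\tr\prod_i(\lambda_i^{-1}+v_iw_i)$ is a polynomial over $R'$ in the $w_iv_j$.
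\end{proof}

\section{Once-punctured closed surfaces}\label{s:one}

Let $\bS$ be closed with one puncture. Every column of $B(T)$ has sum $0$, and its positive entries have sum $2$. Hence $Y=\prod_ky_k=\prod_k\hat y_k$ is invariant under mutation. The matrix $\wt B$ has full rank if and only if $Y\neq1$.

We grade $\cU$ by giving cluster variables degree $1$ and $R$ degree $0$. Then $\deg x_L=\sum_k\Sh_T(L)_k$. Plain arcs, closed curves and notched arcs have degrees $1$, $0$ and $-1$. So $\cS_{\geq0}$ is spanned by the $x_L$ without notches.

If $T'$ is a flip of $T$, then
\begin{equation}\label{gauss}
\cL_T\cap\cL_{T'}[r^{-1}]\subseteq\cL_{T'}\qquad(0\neq r\in R).
\end{equation}
Indeed, $\cL_T\subseteq\cL_{T'}[P^{-1}]$ for the exchange binomial $P$, which is coprime to $r$.

We use principal coefficients at $T$ until Section~\ref{ss:arb}.

\subsection{Non-negative degrees}

\begin{prop}\label{nonneg}
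We have $\cU_{\geq0}=\cS_{\geq0}$, and this ring is finitely generated.
\end{prop}

\begin{proof}
By the skein relations, $S=\cS_{\geq0}$ is a ring. It contains $\cA$. Choose a covering, and let $\wt D$ be its map from Theorem~\ref{qin}(i). Since $\wt D$ records the top monomials of bangles, it commutes with deck transformations. So $\pi^*D=\wt D\pi^*$ defines a piecewise linear map $D$.

The equivariant bijection $g\mapsto g+B(\wt T)\wt D(g)$ restricts to a bijection of the invariant vectors. Hence $g\mapsto g+B(T)D(g)$ is a bijection of $\ZZ^n$, and it preserves $\sum_ig_i$. Shear coordinates and crossing numbers pull back when $L$ is replaced by its full preimage. By (B2), $F^T_L$ thus has top monomial $u^{D(\Sh_T(L))}$ whenever $L$ has no notches. Lemma~\ref{key} shows that $S$ is finitely generated and normal.

It remains to show that $\cU_{\geq0}\subseteq S_\fp$ for each prime $\fp$ of height one. If $\fp$ misses a cluster variable, this is Corollary~\ref{cut}. Otherwise $\fp$ equals the prime ideal $\cS_{>0}$, which the cluster variables generate. Then the discrete valuation ring $S_\fp$ lies in the valuation ring of the lowest-degree valuation, so the two rings coincide. The latter contains $\cU_{\geq0}$.
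\end{proof}

\subsection{Switching the tags}
Define a ring homomorphism
\[
\sigma\colon\cL_T\to\cL_T[x_{k^\bt}^{-1}\mid k\in T],\qquad x_k\mapsto x_{k^\bt},\quad y_k\mapsto y_k^{-1}.
\]
It reverses degrees. On a covering, define $\wt\sigma$ in the same way. Then $\sigma\pi=\pi\wt\sigma$ by \eqref{cover}.

\begin{lem}\label{sigma}
The map $\wt\sigma$ preserves the upper cluster algebra of the covering. The map $\sigma$ is injective, and $\sigma(x_L)\doteq x_{L^\bt}$ for all $L$. If $f\in\cU$ is homogeneous and $\sigma(f)\in\cU$, then $f\in\cS$.
\end{lem}

\begin{proof}
On the covering, $\wt T^\bt$ gives a seed with exchange matrix $B(\wt T)$ and $g$-vectors $-e_k$. By tropical duality \cite{NZ}, its coefficients are the $y_k^{-1}$. So $\wt\sigma$ carries the variables $x$ and $\hat y$ of $\wt T$ to those of $\wt T^\bt$. By (B1), it sends the bangle function of each lamination to that of the switched lamination, up to $\doteq$. The first claim now follows from Corollary~\ref{CM}.

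Every arc lifts to every covering. Every closed curve lifts with degree one to some cyclic covering of degree $3$, since $H_1(\Sigma;\ZZ/3)$ has dimension at least $2$. Applying $\pi$ gives $\sigma(x_L)\doteq x_{L^\bt}$ for single curves, and hence for all $L$. The image of $\sigma$ thus contains all $x_k$ and $y_k$. Comparing transcendence degrees shows that $\sigma$ is injective.

If $\deg f\geq0$, then $f\in\cS$ by Proposition~\ref{nonneg}. Otherwise the same proposition gives $\sigma(f)\in\cS=\sigma(\cS)$, so $f\in\cS$.
\end{proof}

Number the ends of the arcs of $T$ by $j\in\ZZ/2n$, in their cyclic order around the puncture. Let $a_j$ be the arc with the end $j$, and let $\bar\jmath$ be its other end. Put
\[
\omega=\prod_{k\in T}u_k,\qquad\varepsilon=\omega^2-1,\qquad U_j=\sum_{i=0}^{2n-1}u_{a_{j+1}}\cdots u_{a_{j+i}} .
\]
For the appropriate direction of the cyclic order and $k=a_j$, we have
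\begin{equation}\label{notched}
u_kU_j=U_{j-1}+\varepsilon,\qquad F^T_{k^\bt}=u_kU_jU_{\bar\jmath}+\varepsilon^2 .
\end{equation}
The first identity is immediate. The second is the formula of \cite[Thm.~12.9]{MSW11} for a doubly notched arc, applied on a covering where the lifts of $k$ have distinct endpoints. Such a covering exists because $\pi_1(\Sigma)$ is residually finite. The factors $U_j$ and $U_{\bar\jmath}$ come from the two singly notched arcs.

\begin{lem}\label{coprime}
If the genus is at least $2$, the polynomials $F^T_{k^\bt}$ with $k\in T$ have no common prime factor in $\ZZ[u^{\pm1}]$. For the torus, their only common prime factor is $1+\omega$.
\end{lem}

\begin{proof}
Give the label $j$ to the corner between the ends $j$ and $j+1$. The permutation $\varphi(j-1)=\bar\jmath$ rotates the three corners of each triangle.

Let $P$ be a common prime factor, and compute in the fraction field of $\ZZ[u^{\pm1}]/(P)$. Suppose that $\varepsilon\neq0$ there, and put $w_j=U_j/\varepsilon$. By \eqref{notched},
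\[
u_{a_j}w_jw_{\bar\jmath}=-1,\qquad(1+w_i)\,w_{\varphi(i)}=-1
\]
for all $i$ and $j$. By the second relation, the product of the $w_i$ over a triangle is
\[
w_i\cdot\frac{-1}{1+w_i}\cdot\frac{-(1+w_i)}{w_i}=1 .
\]
Multiplying the first relation over all arcs now gives $\omega=(-1)^n$. Then $\varepsilon=0$, a contradiction.

So $P$ is one of the primes $\omega\pm1$. By \eqref{notched}, the $U_j$ are associates modulo $P$, and $P$ divides $U_0$. Since $U_0$ has positive coefficients, $P=1+\omega$.

The polynomial $U_0$ has one monomial $m_i$ in each degree $0\leq i<2n$. It is divisible by $1+\omega$ if and only if $m_{i+n}=\omega m_i$ for $0\leq i<n$. This means that $\bar\jmath=j+n$ for all $j$. In that case $\varphi(i)=i+n+1$, and $\varphi^3=\mathrm{id}$ forces $2n$ to divide $n+3$. So $n=3$ and $\Sigma$ is the torus. Conversely, on the torus $\bar\jmath=j+3$, so $1+\omega$ divides $\varepsilon$ and every $U_j$.
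\end{proof}

\begin{prop}\label{oneprin}
With principal coefficients, $\cC=\cS$. If the genus is at least $2$, then also $\cU=\cS$.
\end{prop}

\begin{proof}
Let $f\in\cU$ be homogeneous, let $T'$ be any triangulation, and let $k\in T'$. By Corollary~\ref{cut}, $x_k^Nf\in\cA\subseteq\cS$ for large $N$. By Lemma~\ref{sigma},
\[
x_{k^\bt}^N\,\sigma(f)\in\cS\subseteq\cL_{T'} .
\]
The $c$-vectors of $T'$ form a basis of $\ZZ^n$, so $\cL_{T'}$ is the ring of integer Laurent polynomials in the variables $x$ and $\hat y$ of $T'$. We may therefore apply Lemma~\ref{coprime} to $T'$. In genus at least $2$ it gives $\sigma(f)\in\cL_{T'}$ for all $T'$, and then $f\in\cS$ by Lemma~\ref{sigma}. Thus $\cU=\cS$. Also $\cS\subseteq\cC\subseteq\cU$ by Proposition~\ref{idone}.

For the torus we only get $\sigma(f)\in\cL_{T'}[(1+Y)^{-1}]$. By \eqref{gauss} and Lemma~\ref{sigma}, it suffices to show that $\sigma(f)\in\cL_T$ when $f=CC(\cM)$.

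Take a cyclic covering of odd prime degree $p$, and put $\wt f=CC(\pi^*\cM)$. By \eqref{gvec}, $g(\pi^*\cM)=\pi^*g(\cM)$. The deck group acts on the variety of submodules of $\pi^*M$, and the fixed points are the pull-backs of the submodules of $M$. Therefore
\[
\pi(F_{\pi^*M})\equiv F_M(u_1^p,\dots,u_n^p)\equiv F_M^p,\qquad\pi(\wt f)\equiv f^p\pmod p .
\]
Applying $\sigma$ gives $\sigma(f)^p\equiv\pi(\wt\sigma(\wt f))$. The right side lies in $\cL_T$ by Lemma~\ref{sigma}. Since $\cL_T/p\cL_T$ is normal, $\sigma(f)$ is a Laurent polynomial modulo $p$.

Write $\sigma(f)=a/b$, where $a\in\cL_T$ and $b$ is a product of polynomials $F^T_{k^\bt}(\hat y)$. As $b$ has constant term $1$, we can expand $a/b$ as a series in $y$ with coefficients in $\ZZ[x^{\pm1}]$. The terms whose total degree in $y$ exceeds that of $a$ vanish modulo every odd prime. So they vanish, and $\sigma(f)\in\cL_T$.
\end{proof}

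\subsection{Arbitrary coefficients}\label{ss:arb}

\begin{prop}\label{onearb}
We have $\cS=\cU$ if and only if the genus is at least $2$ and $Y\neq1$.
\end{prop}

\begin{proof}
Suppose that the genus is at least $2$ and $Y\neq1$. The algebra $\cU$ is graded by $\ZZ^m/\wt B\ZZ^n$. Up to $\doteq$, a homogeneous element has the form $x^gH(\hat y)$ for a Laurent polynomial $H$. In any other seed it becomes $(x')^{g'}H'(\hat y')$, where $g'$ and the rational function $H'$ do not depend on the coefficients. By full rank, this expression is Laurent if and only if $H'$ is a Laurent polynomial. Hence $x^gH(\hat y)$ is the specialization of an element of $\cU^\pr=\cS^\pr$, and so $\cU=\cS$.

For the torus, $1+Y$ is a non-zero non-unit of $R$. For $k\in T$, the element $x_{k^\bt}/(1+Y)$ lies in $\cU$ by Lemma~\ref{coprime} and \eqref{gauss}. It does not lie in $\cS$, by (B3).

Finally, let $Y=1$, and put $q_\gamma=x_{\gamma^\bt}/x_\gamma$ for each plain arc $\gamma$. By \eqref{notched}, for $k\in T$ the element $q_k$ is a Laurent monomial times $U_0(\hat y)^2$. It is not a unit of $\cL_T$, because $U_0(\hat y)$ is a sum of $2n$ monomials. For trivial coefficients, $q_k$ is the square of the horocycle length at the puncture, so it does not depend on $k$ \cite[\S5]{MSW11}. It follows that $q_k\doteq q_l$ for $k,l\in T$.

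The same holds for every triangulation, so all $q_\gamma$ agree up to $\doteq$ with one element $q$. Hence $q\in\cU$, and $q$ has degree $-2$. A bangle function of degree $-2$ has two notched arcs, so it is divisible by $q^2$ in $\cL_T$. Therefore $q\notin\cS$.
\end{proof}

\section{Bangle functions are the generic basis}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) This is Propositions~\ref{idgen} and~\ref{idone}.

(b) The $x_L$ are independent by (B3), and $\cS\subseteq\cC$ by (a). Corollary~\ref{CM} and Proposition~\ref{oneprin} give $\cC^\pr\subseteq\cS^\pr$. Specializing gives $\cC\subseteq\cS$.

(c) If $\partial\Sigma\neq\varnothing$, then $\cA=\cU$ by Proposition~\ref{LA}, and $\cS=\cC$ lies between them. Closed surfaces are covered by Propositions~\ref{several} and~\ref{onearb}.

(d) Sufficiency follows from the proof of (c) and Proposition~\ref{sphere}. Let $\bS$ be closed of positive genus. If $|\Pu|=1$, then $\cS$ has elements of negative degree and $\cA$ has none. If $|\Pu|\geq2$ and $\cS=\cA$, set the frozen variables to $1$. By (c), we obtain $\cA=\cU$ for trivial coefficients. But Moon--Wong \cite[Thm.~D]{MoW} proved that these algebras differ for every closed surface of positive genus.
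\end{proof}

\section{Applications and open problems}\label{s:appl}

Part (a) extends \cite[Cor.~7.1]{GLW} to closed surfaces. For example, for a closed curve $\alpha$, the number $\chi(\Gr_e(M_{\Sh_T(\alpha)}))$ counts the good matchings of the band graph with height monomial $u^e$. We record two further consequences.

\begin{cor}
For every surface and all geometric coefficients, $\cC$ is finitely generated. If $\bS$ is a once-punctured closed surface of genus at least $2$, then the theta functions form a basis of $\cU^\pr$.
\end{cor}

\begin{proof}
The first claim follows from Corollary~\ref{CM}, except for once-punctured closed surfaces. There $\cC^\pr$ is generated by the finitely generated rings $\cS^\pr_{\geq0}$ and $\sigma(\cS^\pr_{\geq0})$, and we specialize. For the second claim, the bracelets form a basis by Theorem~\ref{main}(c), and they are the theta functions by \cite[Thm.~1.1]{MQ}.
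\end{proof}

The first problem below concerns the cases where the bangle functions do not span $\cU$.

\begin{prob}
In the exceptional cases of Theorem~\ref{main}(c), give an explicit basis of $\cU$ for all geometric coefficients.
\end{prob}

The proof of Proposition~\ref{idone} uses the explicit form of the potential, so we also ask the following.

\begin{prob}
Determine the generic functions for the other non-degenerate potentials of a once-punctured closed surface.
\end{prob}

\end{document}
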